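\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\sgn}{sgn}

\title{An elementary proof of the polynomial regularity lemma\\ for semi-algebraic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fox, Pach, and Suk proved that every semi-algebraic $k$-uniform hypergraph of bounded complexity has an equitable partition into $\varepsilon^{-O(1)}$ parts in which all but an $\varepsilon$-fraction of the $k$-tuples of parts are homogeneous. The known proofs rest on cuttings or on polynomial partitioning, together with results from real algebraic geometry. We give a short proof that uses none of these tools. It eliminates one variable at a time, and each step only compares random numbers on a line. Separately, we give a self-contained proof of the density theorem of the same authors, with their exponent and a smaller constant.
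\end{abstract}

\section{Introduction}

In a random bipartite graph with $n$ vertices on each side, the largest balanced complete or empty bipartite subgraph has only $O(\log n)$ vertices. Accordingly, Szemer\'edi's regularity lemma \cite{Sz} can only promise that most pairs of parts are pseudorandom, and it may need a tower-type number of parts to do so \cite{Go}. Graphs defined by a few polynomial inequalities behave very differently. Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{APPRS} showed that they contain complete or empty bipartite subgraphs of linear size. It follows that they can be split into boundedly many parts so that almost all pairs of parts are complete or empty. Fox, Gromov, Lafforgue, Naor, and Pach \cite{FGLNP} extended these results to hypergraphs.

\medskip

\noindent{\bf Semi-algebraic setting.} Let $H=(P_1\cup\cdots\cup P_k,E)$ be a $k$-partite $k$-uniform hypergraph whose vertex classes are finite subsets of $\RR^d$. We call $H$ \emph{semi-algebraic with complexity $(t,D)$} if there are $t$ real polynomials $f_j(\mathbf{x}_1,\ldots,\mathbf{x}_k)$, each of degree at most $D$ in every block $\mathbf{x}_i$ of $d$ variables, such that whether $(p_1,\ldots,p_k)$ is an edge depends only on the signs ($+$, $-$, or $0$) of the numbers $f_j(p_1,\ldots,p_k)$. For a $k$-uniform hypergraph $H=(P,E)$ with $P\subset\RR^d$, we ask the same of all ordered $k$-tuples of distinct points of $P$.\footnote{In \cite{FPS}, the edges are described by a Boolean function of the inequalities $f_j\ge0$, which is a special case. In the non-partite setting, that function is evaluated on all orderings of a $k$-tuple. This is also covered, after we add the polynomials obtained by permuting the blocks and replace $t$ by $k!\,t$.}

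A $k$-tuple $(A_1,\ldots,A_k)$ of vertex sets is \emph{homogeneous} if the $k$-tuples of distinct vertices in $A_1\times\cdots\times A_k$ are all edges or all non-edges. A partition is \emph{equitable} if the sizes of its parts differ by at most one.

\medskip

\noindent{\bf Polynomial regularity lemma.} Our main purpose is to give a simple proof of the following theorem of Fox, Pach, and Suk \cite[Theorem 1.3]{FPS}.

\begin{theorem}\label{regularity}
Given positive integers $k,d,t,D$, there is $c=c(k,d,t,D)$ such that the following holds for all $0<\varepsilon<1/2$. Every $k$-uniform semi-algebraic hypergraph in $\RR^d$ with complexity $(t,D)$ has an equitable vertex partition into at most $(1/\varepsilon)^c$ parts, in which at most an $\varepsilon$-fraction of the $k$-tuples of parts fail to be homogeneous.
\end{theorem}

The original proof first finds one large homogeneous $k$-tuple of sets, each cut out by a bounded number of polynomial inequalities. This takes Chazelle's cutting lemma \cite{Ch}, quantifier elimination, and the Milnor--Thom theorem. The construction is then iterated, and the resulting sets are combined by a further count of sign patterns. Chernikov and Starchenko \cite{CS} extended the theorem to distal structures; see also Simon \cite{Si} and Tong \cite{To}.

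A second approach was found by Rubin \cite{Ru} and by Tidor and Yu \cite{TY}, following an idea of Bukh and Vasileuski \cite{BV}. Its most direct form is Rubin's argument for points that can be perturbed into general position. Even that argument relies on the polynomial partitioning theorem of Guth and Katz \cite{GK} and on a bound of Barone and Basu \cite{BB} for the number of cells met by a variety.

The proof in Section \ref{secreg} is a single induction on the number of variables, and it quotes no theorem. We never need to bound the number of cells in an arrangement, to control the complexity of the parts, or to put the points in general position. The exponent $c$ that we obtain is large. For good bounds one should turn to \cite{TY}, where the number of parts is $O(\varepsilon^{-d-1})$ and the partition does not depend on the edge set.

The ingredients have familiar sources. Enclosing a point between a floor and a ceiling is the basic step of vertical decomposition \cite{CEGS}, and choosing these from a random sample is in the spirit of Clarkson and Shor \cite{ClS}. The probability estimate is a one-dimensional case of backwards analysis \cite{Se,GW}. Substituting solutions of linear equations for a variable is as in Fourier--Motzkin elimination and in Weispfenning's method \cite{We}. The closest idea is in \cite{FPS} itself, where the vertices of a simplex of a cutting are substituted into the defining polynomials. Our point is that a segment can take the place of the simplex, and that the induction then yields the whole partition at once.

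\medskip

\noindent{\bf Density theorem.} The other principal result of \cite{FPS} finds a large complete subhypergraph in every dense semi-algebraic hypergraph. It is not needed for Theorem \ref{regularity}, but it also has an elementary proof.

\begin{theorem}\label{density}
Let $k,d,t,D$ be positive integers, let $m=\binom{d+D}{d}-1$, and let $\varepsilon>0$. If $H=(P_1\cup\cdots\cup P_k,E)$ is a $k$-partite semi-algebraic hypergraph in $\RR^d$ with complexity $(t,D)$ and $|E|\ge\varepsilon|P_1|\cdots|P_k|$, then there are subsets $P_i'\subseteq P_i$ with $P_1'\times\cdots\times P_k'\subseteq E$ and
$$|P_i'|\ge\frac{\varepsilon^{m+1}}{t^m(m+1)^{10km}}\,|P_i|\qquad(1\le i\le k).$$
\end{theorem}

This implies Theorem 1.1 of \cite{FPS}, which has $2^{20km\log(m+1)}$ in place of $(m+1)^{10km}$. Here we follow the induction on $k$ from \cite{FPS}, but we replace the cutting lemma by an averaged version that is short enough to prove in full.

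\medskip

\noindent{\bf Organization.} Section \ref{secreg} contains the proof of Theorem \ref{regularity}. Section \ref{secdens} contains the proof of Theorem \ref{density}, which shares only the initial linearization with it.

\section{Regularity lemma for semi-algebraic hypergraphs}\label{secreg}

Call a polynomial on $(\RR^m)^k$ \emph{multi-affine} if it has degree at most one in each of the $k$ blocks of variables. As in \cite{APPRS,FPS}, we begin by linearizing. Let $m=\binom{d+D}{d}-1$, and let $\phi:\RR^d\to\RR^m$ list the nonconstant monomials of degree at most $D$. This map is injective, and a polynomial of degree at most $D$ in each block $\mathbf{x}_i$ is a multi-affine polynomial in $\phi(\mathbf{x}_1),\ldots,\phi(\mathbf{x}_k)$. So in both theorems we may assume that the vertices lie in $\RR^m$ and that the $t$ defining polynomials are multi-affine.

The idea of the proof is as follows. Pick one variable $z$, and regard it as the vertical direction in its block. Fixing the points in all other blocks turns each polynomial into a hyperplane. We sample some of these hyperplanes and label each point by the sampled hyperplanes just below and just above it. A typical polynomial does not change sign on the vertical segment between them, so its sign at the point can be read off from its signs at the two ends. The values at the ends are given by multi-affine polynomials in which $z$ no longer occurs, and induction applies to these.

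Given partitions of $P_1,\ldots,P_k$, a \emph{box} is a product $A_1\times\cdots\times A_k$ in which $A_i$ is a part of $P_i$. For a family $\cF$ of polynomials, a box is \emph{$\cF$-constant} if every member of $\cF$ has constant sign on it. Put $c_0=0$ and $c_N=6c_{N-1}+7$.

\begin{theorem}\label{boxes}
Let $P_1,\ldots,P_k\subset\RR^m$ be finite and nonempty, let $t\ge1$, and let $0<\varepsilon\le1/2$. Let $\cF$ be a family of at most $t$ multi-affine polynomials, in which altogether at most $N$ of the $km$ variables occur. Then each $P_i$ can be partitioned into at most $(t/\varepsilon)^{c_N}$ parts so that all but at most an $\varepsilon$-fraction of $P_1\times\cdots\times P_k$ lies in $\cF$-constant boxes.
\end{theorem}

\begin{proof}
We use induction on $N$. If no variable occurs, the trivial partitions will do. Otherwise we may assume that the last variable $z$ of the last block occurs. Write the points of $P_k$ as $p=(y,z)$, and fix $M$ with $|z|<M$ for all of them. Set $Q=P_1\times\cdots\times P_{k-1}$, $u=t/\varepsilon\ge2$, and $r=\lfloor4u\rfloor$.

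For $f\in\cF$ and $q\in Q$, the function $f(q,y,z)$ is affine in $(y,z)$. If its coefficient of $z$ is nonzero, solve $f(q,y,z)=0$ as $z=\ell_{f,q}(y)$. If not, put $\ell_{f,q}\equiv M$. Choose $r$ pairs $(f,q)\in\cF\times Q$ uniformly and independently, and let $L$ consist of their functions $\ell_{f,q}$ and the constants $\pm M$. Then $|L|\le r+2\le5u$.

For $p=(y,z)\in P_k$, let $\ell_p^-$ be a member of $L$ whose value at $y$ is largest subject to being at most $z$. Let $\ell_p^+$ be one whose value at $y$ is smallest subject to being at least $z$. Either both values equal $z$, or $z$ lies strictly between them. In both cases $z=\lambda_p\ell_p^-(y)+(1-\lambda_p)\ell_p^+(y)$ for some $0<\lambda_p<1$. Let $f_\ell$ denote the polynomial obtained from $f$ by substituting $\ell(y)$ for $z$. Then
\begin{equation}\label{mix}
f(q,p)=\lambda_p\,f_{\ell_p^-}(q,p)+(1-\lambda_p)\,f_{\ell_p^+}(q,p)\qquad\text{for all }f\in\cF,\ q\in Q.
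\end{equation}
Call $(q,p)$ \emph{bad} if, for some $f\in\cF$, one of the two terms on the right is positive and the other is negative. For this $f$ we then have
\begin{equation}\label{between}
\ell_p^-(y)<\ell_{f,q}(y)<\ell_p^+(y).
\end{equation}

Fix $p$, and let $(f,q)$ be one more uniformly random pair. The values at $y$ of $\ell_{f,q}$ and of the $r$ sampled functions are $r+1$ independent, identically distributed numbers. If \eqref{between} holds, then $\ell_{f,q}(y)$ is the unique largest of those that are at most $z$, or the unique smallest of those that are at least $z$. By symmetry, this has probability at most $2/(r+1)$. So the expected fraction of bad pairs in $Q\times P_k$ is at most $2t/(r+1)\le\varepsilon/2$. Fix a sample for which the fraction is at most $\varepsilon/2$.

The family $\cF'=\{f_\ell:f\in\cF,\ \ell\in L\}$ consists of at most $5ut$ multi-affine polynomials. They involve at most $N-1$ variables, since $z$ has disappeared and no new variable has been introduced. Apply the induction hypothesis to $\cF'$ with error $\varepsilon/2$, and then refine the partition of $P_k$ according to the label $(\ell_p^-,\ell_p^+)$. The number of parts of each $P_i$ is at most
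$$(5u)^2\,(10u^2)^{c_{N-1}}\le u^{7+6c_{N-1}}=u^{c_N}.$$

All but an $\varepsilon$-fraction of the pairs $(q,p)$ are not bad and lie in an $\cF'$-constant box. Let $B$ be the box of such a pair, and let $f\in\cF$. The label is the same throughout $B$, so each of the two terms in \eqref{mix} has constant sign on $B$. These two signs are not $+$ and $-$, because $B$ contains a pair that is not bad. Hence they determine the sign of the sum, and $B$ is $\cF$-constant.
\end{proof}

It remains to make the partition equitable, which is a routine step (compare \cite[Section 4]{FPS}).

\begin{proof}[Proof of Theorem \ref{regularity}]
Let $P\subset\RR^m$ be the vertex set, let $n=|P|$, and let $\cF$ be the family of defining polynomials. Apply Theorem \ref{boxes} with $P_1=\cdots=P_k=P$, $N=km$, and error $\eta=\varepsilon/2^{k+2}$. The common refinement of the $k$ partitions has $K_0\le(t/\eta)^{kc_{km}}$ classes, and at most $\eta n^k$ elements of $P^k$ lie in products of classes that are not $\cF$-constant.

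Put $K=\lceil4k^2K_0/\varepsilon\rceil$. Since $1/\varepsilon>2$, we have $K\le(1/\varepsilon)^c$ for a suitable $c=c(k,d,t,D)$. If $n\le K$, partition $P$ into singletons. Otherwise, list the points class by class, and cut the list into $K$ intervals of sizes $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$.

Fewer than $K_0$ intervals meet more than one class, so at most $kK_0K^{k-1}\le\varepsilon K^k/4$ ordered $k$-tuples of intervals include such an interval. For any other non-homogeneous $k$-tuple, the product of its intervals has at least $(n/(2K))^k$ elements and lies in a product of classes that is not $\cF$-constant. There are therefore at most $2^k\eta K^k=\varepsilon K^k/4$ of these. In total, at most $\varepsilon K^k/2$ ordered $k$-tuples are not homogeneous. As $K\ge k^2$, at least half of all $K^k$ tuples have distinct entries, so the theorem holds whether or not tuples with repeated parts are counted.
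\end{proof}

\section{Proof of Theorem \ref{density}}\label{secdens}

To reach the exponent $m+1$, we treat a whole block of variables at once and use simplices instead of segments. An affine function \emph{splits} a set if it takes both a positive and a negative value on it. The next lemma is an averaged form of the cutting lemma. Its proof uses standard ideas: a variant of the bottom-vertex triangulation \cite{Cl}, and the sampling argument of \cite{ClS,GW}. Beyond basic facts about faces of polytopes, we need only Helly's theorem: if finitely many convex sets in $\RR^m$ have no common point, then some at most $m+1$ of them have none.

\begin{lemma}\label{simplices}
Let $P\subset\RR^m$ be finite, let $L$ be a finite nonempty multiset of affine functions on $\RR^m$, and let $r$ be a positive integer. We can assign to each $p\in P$ a set $S(p)\subset\RR^m$ of at most $m+1$ points, of which $p$ is a convex combination with positive coefficients, so that
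\begin{enumerate}
\item[(i)] at most $2\bigl(4(r+m+1)\bigr)^m$ different sets are assigned, and
\item[(ii)] $h$ splits $S(p)$ for at most a fraction $(m+1)^2/(r+1)$ of the pairs $(h,p)\in L\times P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an $m$-dimensional simplex $T=\{g_0\ge0,\ldots,g_m\ge0\}$ containing $P$. For $x\in T$ and an affine function $h$, let $C_h(x)$ be the closed convex set of all $y\in\RR^m$ with $\sgn h(y)\in\{0,\sgn h(x)\}$. For a list $R$ of affine functions, let $F_R(x)$ be the intersection of the sets $C_h(x)$, where $h$ ranges over $R$ and $g_0,\ldots,g_m$. This polytope is the closed face of the arrangement that has $x$ in its relative interior. These faces subdivide $T$.

We define $S_R(x)$ by recursion on the dimension of $F=F_R(x)$. Let $v$ be the point of $F$ nearest to the origin. If $x=v$, put $S_R(x)=\{v\}$. Otherwise, let $x'$ be the last point of $F$ on the ray from $v$ through $x$. Then $x$ lies strictly between $v$ and $x'$, and $F_R(x')$ is a proper face of $F$. Put $S_R(x)=\{v\}\cup S_R(x')$. By induction, $S_R(x)$ consists of at most $\dim F+1$ points of $F$, and $x$ is a convex combination of them with positive coefficients.

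We first check that (i) holds for the sets $S_R(p)$ whenever $R$ has length $r$. The set $S_R(p)$ is determined by the chain of faces met in the recursion. Extend this chain to a full chain $F_0\subset\cdots\subset F_m$ with $\dim F_i=i$. For each $i\ge1$, record one of the $r+m+1$ functions that vanishes on $F_{i-1}$ but not on $F_i$, together with its sign on the relative interior of $F_i$. The recorded functions determine the affine hulls of all the $F_i$, and in particular the point $F_0$. In turn, $F_i$ is determined by its affine hull, its facet $F_{i-1}$, and the side of that facet on which it lies. So there are at most $(2(r+m+1))^m$ full chains. Each has at most $2^{m+1}$ subchains, which gives (i).

Call an entry of a list $R$ \emph{essential} for $x$ if deleting it changes $S_R(x)$. We claim that at most $(m+1)(\dim F_R(x)+1)$ entries are essential. The sets $C_h(x)$ all contain $x$, and their intersection misses the open ball $\{y:|y|<|v|\}$. By Helly's theorem, we can mark at most $m$ of the functions so that the intersection of their sets $C_h(x)$ already misses this ball. If $x\ne v$, mark also a function $h$ such that the ray leaves $C_h(x)$ at $x'$. Deleting an unmarked entry changes neither $v$ nor $x'$. Thus an essential entry is either marked or, when $x\neq v$, essential for $x'$. The claim follows by induction on the dimension.

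Finally, choose $h_0,\ldots,h_r\in L$ uniformly and independently, and put $R=(h_1,\ldots,h_r)$ and $R^+=(h_0,\ldots,h_r)$. The function $h_0$ does not split $S_{R^+}(p)\subseteq C_{h_0}(p)$. So if it splits $S_R(p)$, then it is an essential entry of $R^+$ for $p$. By the claim and symmetry, this has probability at most $(m+1)^2/(r+1)$. Averaging over $p$, we find a list $R$ for which $S(p)=S_R(p)$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
After linearizing, we may assume that the $P_i$ are nonempty subsets of $\RR^m$, so that $\varepsilon\le1$, and that $E$ is determined by the signs of a nonempty family $\cF$ of at most $t$ multi-affine polynomials. Write
$$\delta_k(\varepsilon,t)=\varepsilon^{m+1}t^{-m}(m+1)^{-10km}.$$
We use induction on $k$. For $k=1$, take $P_1'=E$.

Let $k\ge2$ and $Q=P_1\times\cdots\times P_{k-1}$. Apply Lemma \ref{simplices} to $P_k$ and the multiset of functions $f(q,\cdot)$, where $f\in\cF$ and $q\in Q$, with $r=\lfloor4t(m+1)^2/\varepsilon\rfloor$. Grouping the points $p\in P_k$ according to $S(p)$ gives at most $K=2\bigl(20t(m+1)^2/\varepsilon\bigr)^m$ classes.

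Discard an edge $(q,p)$ if some $f(q,\cdot)$ splits $S(p)$, or if the class of $p$ has fewer than $\varepsilon|P_k|/(4K)$ points. Each rule discards at most $\varepsilon|Q||P_k|/4$ edges. Hence there is a class $P_k'$ such that at least $\varepsilon|Q||P_k'|/2$ edges remain in $Q\times P_k'$. This class was not discarded, so, using $8\cdot20^m\le(m+1)^{8m}$, we get
$$\frac{|P_k'|}{|P_k|}\ge\frac{\varepsilon}{4K}=\frac{\varepsilon^{m+1}}{8\cdot20^m\,t^m(m+1)^{2m}}\ge\delta_k(\varepsilon,t).$$

Let $S$ be the common value of $S(p)$ on $P_k'$. For every $p\in P_k'$, the number $f(q,p)$ is a combination of the numbers $f(q,v)$, $v\in S$, with positive coefficients. The signs of the latter tell us whether $f(q,\cdot)$ splits $S$. If it does not, they also give the sign of $f(q,p)$, independently of $p$. Therefore, the remaining edges in $Q\times P_k'$ form a product $E'\times P_k'$, where $|E'|\ge\varepsilon|Q|/2$, and membership in $E'$ depends only on the signs of the at most $(m+1)t$ multi-affine polynomials $f(\cdot,v)$.

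By the induction hypothesis, $E'$ contains a product $P_1'\times\cdots\times P_{k-1}'$ with
$$\frac{|P_i'|}{|P_i|}\ge\delta_{k-1}\bigl(\varepsilon/2,(m+1)t\bigr)=\frac{(m+1)^{9m}}{2^{m+1}}\,\delta_k(\varepsilon,t)\ge\delta_k(\varepsilon,t).$$
Then $P_1'\times\cdots\times P_k'\subseteq E$, as required.
\end{proof}

\end{document}
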